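# The curvature condition for bubbling on boundary submanifolds in the Lin–Ni–Takagi problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^n$ be smooth and bounded, and let $N=n-k\ge5$. We study positive solutions of $d^2\Delta u-u+u^{\frac{N+2}{N-2}}=0$, with Neumann boundary conditions, whose energy concentrates on a $k$-dimensional submanifold $K$ of $\partial\Omega$. Del Pino, Mahmoudi and Musso constructed such solutions when a weighted sum $\bar H$ of curvatures of $\partial\Omega$ is positive on $K$, and suggested that this condition is needed. We prove that if the limit density is less than twice that of a half bubble, then $K$ is minimal, $\bar H\ge0$, and the height of the solutions obeys a sharp lower bound. Nothing is assumed about their profile or Morse index. The bound on the density is optimal: for $N\geq 7$ we construct solutions of exactly twice that density on submanifolds where $\bar H<0$.

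## 1. Introduction and statement of main results

Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary. We consider positive solutions of
$$d^2\Delta u-u+u^p=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega, \tag{1.1}$$
a problem introduced by Lin, Ni and Takagi [11]. For subcritical $p$ and small $d$, least energy solutions concentrate at a point where the mean curvature of $\partial\Omega$ is largest [17]. Other solutions concentrate on the whole boundary [14]. Any closed non-degenerate minimal submanifold of $\partial\Omega$ of dimension $k$ is also a concentration set, provided that $p$ is subcritical in dimension $n-k$ [13]. These results require no sign condition on the curvature.

The situation changes at $p=\frac{n+2}{n-2}$. Solutions then bubble at non-degenerate critical points of the mean curvature with positive value [1]. The necessity of this sign, and the rates of concentration, were established in [2, 9]; see also [7].

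This paper deals with the higher critical exponents. From now on
$$k\ge1,\qquad N=n-k\ge5,\qquad p=\frac{N+2}{N-2},\qquad \gamma=\frac{N-2}2 .$$
Let $w(x)=(N(N-2))^{\gamma/2}(1+|x|^2)^{-\gamma}$ be the standard bubble of $\mathbb R^N$, and let $w_{\mu,\xi}=\mu^{-\gamma}w((\cdot-\xi)/\mu)$. We set
$$S=\int_{\mathbb R^N_+}w^{p+1},\qquad A=\int_{\mathbb R^N}|x_N||\partial_1w|^2,\qquad a_N=A\Big/\int_{\mathbb R^N}w^2 .$$
Let $H$ be the shape operator of $\partial\Omega$, positive for a ball. For a $k$-dimensional submanifold $K\subset\partial\Omega$ we write $\delta_K$ for its volume measure and
$$\bar H(q)=2\operatorname{tr}H|_{T_qK}+\operatorname{tr}H|_{N_qK},\qquad q\in K, \tag{1.2}$$
where $N_qK$ is the normal space of $K$ in $\partial\Omega$.

Del Pino, Mahmoudi and Musso [6] proved the following. If $N\ge7$, $K$ is closed, minimal and non-degenerate, and $\bar H>0$ on $K$, then along a sequence $d\to0$ there are solutions of the form
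$$u_d\approx d^{\gamma}\mu^{-\gamma}\,w\big(\operatorname{dist}(\cdot,K)/\mu\big),\qquad \mu=a_N\bar H\,d^2 \tag{1.3}$$
(for the scale see Lemma 4.1 there). For this profile $d^{-N}u_d^{p+1}\rightharpoonup S\delta_K$. Nearly critical exponents in symmetric domains are treated in [16].

The authors of [6] suspected that the condition on $\bar H$ cannot be dispensed with. We show that this is true at the density of their solutions and false at twice that density.

**Theorem 1.** *Let $N\ge5$, let $K$ be a smooth embedded $k$-dimensional submanifold of $\partial\Omega$, and let $q_0\in K$. Let $u_j$ be positive solutions of (1.1) with arbitrary $d=d_j>0$. Assume that, as measures in a neighborhood of $q_0$ in $\bar\Omega$,*
$$d_j^{-N}u_j^{p+1}\rightharpoonup\theta\,\delta_K\qquad\text{for a constant }0<\theta<2S. \tag{1.4}$$
*Then $K$ is minimal near $q_0$ and $\bar H(q_0)\ge0$. If moreover $d_j\to0$, then for every $\delta>0$*
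$$\liminf_{j\to\infty}\ d_j^{\gamma}\sup_{\Omega\cap B_\delta(q_0)}u_j\ \ge\ w(0)\,\big(a_N\bar H(q_0)\big)^{-\gamma}, \tag{1.5}$$
*where the right-hand side is $+\infty$ if $\bar H(q_0)=0$.*

The profile (1.3) gives equality in (1.5) as $\delta\to0$. In particular, the strict inequality $\bar H>0$ is necessary as soon as $\|u_j\|_\infty=O(d_j^{-\gamma})$. In that class, the curvature hypothesis of [6] is therefore exactly the right one.

For the second result, let $b\in\mathbb R$. Let $D$ be a smooth bounded domain with closure in $\mathbb R^{N-1}\times(0,\infty)$, invariant under $O(N-1)$, which coincides with $\{(x',t):t<1+b|x'|^2\}$ near $(0,1)$. Put
$$\Omega=\{(x',Y)\in\mathbb R^{N-1}\times\mathbb R^{k+1}:(x',|Y|)\in D\},\qquad K=\{0\}\times S^k .$$
Then $K$ is minimal in $\partial\Omega$ and $\bar H=2k-2b(N-1)$. For $b>0$ its Jacobi operator $-\Delta_K+2kb$ is invertible.

**Theorem 2.** *Let $N\ge7$, and let $\Omega$ and $K$ be as above. For every sufficiently small $d$, Problem (1.1) has a positive solution $u_d$, and $d^{-N}u_d^{p+1}\rightharpoonup2S\,\delta_K$ as $d\to0$.*

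Taking $b>k/(N-1)$, we obtain a non-degenerate minimal submanifold with $\bar H<0$ that is a concentration set with density $2S$ and with no smaller density. These solutions are full bubbles of scale $d^{2-2/N}$ at distance $d^{2-4/N}$ from the boundary. They resemble the interior layers of [15], and their mechanism has no counterpart for $k=0$.

We do not decide three questions: whether $\bar H\ge0$ is sufficient when $\bar H$ has zeros, which condition is necessary at densities $\theta\ge2S$, and what happens for $N\le4$.

Let us explain the proof of Theorem 1. Formally, the scale of a bubble along $K$ satisfies
$$-c\,\Delta_K\mu+d^{-2}\mu=a_N\bar H .$$
Where $\bar H<0$, a small nonnegative solution of this equation must vanish on an open set, and a smooth $u$ cannot have scale zero. However, (1.4) provides no such function $\mu$. The solutions may oscillate along $K$, may be far from a bubble on some slices, and may concentrate at a distance from $K$ much larger than their scale.

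We therefore work with an excess, which measures the distance of a solution from a minimal submanifold. We show that it keeps decaying at all scales if $\bar H<0$. The main new ingredient is a virial inequality in which $\bar H$ appears with an error that is small relative to the unknown scale.

The general scheme is that of Allard's regularity theorem [3], which was adapted to the Allen–Cahn equation in [19]. The monotonicity formula and the small energy estimate are due to Pacard [18]; we reprove them at the boundary and uniformly in $d$. The selection of good slices goes back to Lin [10].

Wang and Wei [20] described the limit measures of supercritical Lane–Emden equations as stationary varifolds. Condition (1.2) is invisible at that level. Closest in spirit is their exclusion of bubbling for the critical heat equation [21].

The paper is organized as follows. Sections 2 and 3 introduce coordinates and integral identities. Section 4 describes blow-up limits. We prove the virial inequality in Section 5, the decay of the excess in Section 6, and the two theorems in Section 7. Two technical lemmas are proved in Sections 8 and 9.

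## 2. Geometric setting

### 2.1. Notation and conventions

We write $z=(y,x)\in\mathbb R^k\times\mathbb R^N$ and $x=(\bar x,x_N)$. The index $a$ refers to $y$, the indices $i,l$ to $\bar x$, and $\alpha,\beta$ to all variables. Subscripts on functions denote derivatives, and repeated indices are summed. Balls in $\mathbb R^n$, $\mathbb R^k$ and $\mathbb R^N$ are denoted by $B_s$, $B_s^k$ and $B_s^N$. Constants may depend on $\Omega$, $K$ and $\theta$, but never on $d$. We pass to subsequences freely and often omit the index $j$.

### 2.2. Fermi coordinates

A *chart* is a triple $(\Sigma,q,r)$, where $\Sigma$ is a smooth $k$-dimensional submanifold of $\partial\Omega$, $q\in\Sigma$ and $r>0$. It carries Fermi coordinates, all divided by $r$:

- $y$ are normal coordinates of $\Sigma$ at $q$;
- $\bar x$ are geodesic coordinates of $\partial\Omega$ normal to $\Sigma$, in an orthonormal frame that is parallel along the geodesics from $q$;
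- $x_N$ is the distance to $\partial\Omega$.

Let $g$ be the Euclidean metric divided by $r^2$, extended evenly in $x_N$. Put $\omega=\sqrt{\det g}$ and $G=\omega g^{-1}$. The number $\bar H$ of a chart is (1.2) for $\Sigma$ at $q$.

The chart is *$\varepsilon$-flat* if $r\le\varepsilon$, $\Sigma$ is minimal in $\partial\Omega$, and $r^{-1}(\Sigma-q)$ is a graph over the ball of radius $100$ in its tangent plane, with second fundamental form at most $\varepsilon$.

By interior regularity of minimal submanifolds, $g-I$ and its derivatives are then $O(\varepsilon)$ on each half of $B_{50}$. We have $g^{\alpha N}=\delta^{\alpha N}$ and the usual expansions (see [6, Section 2])
$$\begin{aligned}\omega&=\omega(y,0)\,(1-r|x_N|\operatorname{tr}H)+O(\varepsilon|x|^2),\\ g^{il}&=\delta_{il}+2r|x_N|H_{il}+O(\varepsilon|x|^2),\qquad g^{ai}=O(\varepsilon|x|).\end{aligned}\tag{2.1}$$
Here $H=H(y)=H(0)+O(\varepsilon)$, and the expansions may be differentiated in $x$.

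The charts $(K,q_0,r)$ of any smooth $K$ satisfy the same bounds with $\varepsilon=Cr$, except that $\omega$ may contain a term linear in $\bar x$. That term vanishes exactly when $K$ is minimal. It plays no role in Section 3 or in Lemma 4.1.

## 3. Expressing the equation in coordinates

The functions $v_j=d_j^{-\gamma}u_j$ solve $-\Delta v+d^{-2}v=v^p$, and (1.4) reads $v_j^{p+1}\rightharpoonup\theta\delta_K$. From now on $u$ denotes $r^\gamma v$, written in the coordinates of a chart and extended evenly in $x_N$. It is of class $C^2$ and solves
$$-\operatorname{div}(G\nabla u)+\omega mu=\omega u^p,\qquad m=r^2/d^2 .$$
We set
$$e=|\nabla u|^2+mu^2+u^{p+1},\qquad \tau=|\nabla_yu|^2+mu^2,$$
$$L=\tfrac12G\nabla u\cdot\nabla u+\omega\Big(\frac{mu^2}2-\frac{u^{p+1}}{p+1}\Big).$$
Let $L^*_\beta$ be the derivative of $L$ in $z_\beta$ acting only on the coefficients $G$ and $\omega$.

Testing the equation with $\psi u$ and with $X\cdot\nabla u$, where $\psi$ and $X$ have compact support, gives
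$$\int\psi\,(G\nabla u\cdot\nabla u+\omega mu^2-\omega u^{p+1})=\frac12\int u^2\operatorname{div}(G\nabla\psi), \tag{3.1}$$
$$\int L\operatorname{div}X+X^\beta L^*_\beta=\int u_\beta\,G\nabla u\cdot\nabla X^\beta. \tag{3.2}$$
From (3.1) we get
$$\int\psi L=\frac1N\int\psi\,\omega u^{p+1}+\frac14\int u^2\operatorname{div}(G\nabla\psi), \tag{3.3}$$
$$\int\psi e\le C\int\psi u^{p+1}+C\int(|\nabla\psi|+|\nabla^2\psi|)\,u^2\qquad(\psi\ge0). \tag{3.4}$$

Now take $X=\psi\,(0,x)$ in (3.2) and use (3.1). Since $N/(p+1)=\gamma$, the leading terms cancel, and we obtain the virial identity
$$\begin{aligned}&\int\psi\big((G\nabla u)^au_a+\omega mu^2+x\cdot L_x^*\big)\\&\qquad=\int(x\cdot\nabla_xu)\,G\nabla u\cdot\nabla\psi-L\,x\cdot\nabla_x\psi-\frac\gamma2u^2\operatorname{div}(G\nabla\psi).\end{aligned}\tag{3.5}$$

The next lemma says that $\tau$ controls the variation of the energy along $\Sigma$.

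**Lemma 3.1.** *Let $\Psi\in C_c^\infty(\mathbb R^n)$ and $0<s\le1$, and suppose that $\psi=\Psi((\cdot-z)/s)$ is supported in $B_{50}$. Then*
$$\Big|\int\psi_a\,\omega u^{p+1}\Big|\le C_\Psi\int_{\operatorname{supp}\psi}\Big[s^{-2}|\nabla_yu|\,(s|\nabla u|+u)+\varepsilon\,(e+s^{-2}u^2)\Big].$$

*Proof.* By (3.2) with $X=\psi\,\partial_{y_a}$,
$$\int\psi_aL=\int u_a\,G\nabla u\cdot\nabla\psi-\int\psi L_a^* .$$
Apply (3.3) to $\psi_a$. An integration by parts in $y_a$ gives
$$\int u^2\operatorname{div}(G\nabla\psi_a)=-2\int uu_a\operatorname{div}(G\nabla\psi)-\int u^2\operatorname{div}(\partial_aG\,\nabla\psi).$$
Every term has the required bound. ∎

## 4. Monotonicity and blow-up limits

Fix a small $\varsigma>0$ and a smooth nonincreasing function $\phi$, equal to $1$ on $[0,1-\varsigma]$ and to $0$ on $[1,\infty)$. With $t=|z'-z|_{g(z)}/s$, define
$$P(z,s)=s^{-k}\int_{B_s(z)}u^{p+1},$$
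$$\Theta(z,s)=s^{-k}\int\phi(t)L\,dz'-\frac\gamma2\,\omega(z)\,s^{-k-2}\int\frac{\phi'(t)}t\,u^2\,dz'.$$
By (3.3) and Hölder's inequality,
$$\Big|\Theta(z,s)-\frac1{Ns^k}\int\phi(t)\,\omega u^{p+1}\Big|\le Cs^{-k-2}\int_{B_{2s}(z)}u^2\le CP(z,2s)^{\frac2{p+1}}. \tag{4.1}$$

**Lemma 4.1.** *There is $\epsilon_0>0$ such that the following holds whenever $\varepsilon\le\epsilon_0$ and $B_{s_0}(z)\subset B_{50}$.*

*(i) If $P(z,s_0)\le M$, then $P(z,s)\le C(M)$ for $s\le s_0$, and $\Theta(z,s)\le\Theta(z,s')+C(M)\varepsilon$ for $s\le s'\le s_0/4$.*

*(ii) If $P(z,s_0)\le\epsilon_0$, then $u^{p+1}\le Cs_0^{-N}P(z,s_0)$ in $B_{s_0/2}(z)$.*

The proof is given in Section 8. We now draw the first consequences of (1.4).

**Lemma 4.2.** *Assume (1.4).*

*(i) $K$ is minimal near $q_0$. For each fixed small $r$, we have $\int_{B_{10}}(\tau+|x|e+u^2)\to0$ in the chart $(K,q_0,r)$ as $j\to\infty$.*

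*(ii) There are $\theta'<2S$, $\Gamma$ and $\varepsilon_0>0$ with the following property. For large $j$, in every $\varepsilon_0$-flat chart centered within $\varepsilon_0$ of $q_0$, and for every ball $B_{3s}(z)\subset B_{50}$,*
$$P(z,s)\le\Gamma,\qquad P(z,s)\le2\theta'|B_1^k|+\Gamma s^{-k-2}\int_{B_{3s}(z)}u^2. \tag{4.2}$$

*Proof.* (i) In the chart, $\omega u^{p+1}$ converges to $2\theta$ times the volume measure of $\{x=0\}$. By Hölder's inequality, $u\to0$ in $L^2_{\rm loc}$. By (3.4), $e$ is locally bounded in $L^1$ and $|x|^2e\to0$. Hence $|x|e\to0$, and (3.5) gives $\tau\to0$ in $L^1_{\rm loc}$.

Take $X=\zeta(y)\chi(x)\,\partial_{x_i}$ in (3.2), with $\chi=1$ near $0$. We get $\int\zeta\chi L_i^*\to0$. Since
$$L_i^*=(\log\omega)_i(y,0)\,L+O(|x|e+|\nabla_yu||\nabla u|),$$
identity (3.3) yields $(\log\omega)_i(y,0)=0$. This is minimality.

(ii) Use the chart $(K,q_0,r_1)$. Uniformly for $z\in B_1$ and large $j$, we have $P(z,4)\le C$ and, by (4.1),
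$$N\Theta(z,1)\le2\theta|B_1^k|+Cr_1 .$$
Lemma 4.1(i) gives the same bounds, with larger $C$, at all smaller radii. Choose $\varsigma$ small and then $r_1$ small. By (4.1), we obtain (4.2) near the origin of this chart, with $\theta'$ as close to $\theta$ as we wish and with $B_{5s/2}$ in place of $B_{3s}$.

Up to a dilation, the transition to any $\varepsilon_0$-flat chart has distortion $1+O(r_1+\varepsilon_0)$. So (4.2) holds in all of them. ∎

From now on we only consider such solutions and charts. By (4.2) and (3.4),
$$\int_{B_s(z)}(e+s^{-2}u^2)\le Cs^k\qquad\text{for all }B_s(z)\subset B_{30}. \tag{4.3}$$

We will measure the local scale of $u$ by the $1$-Lipschitz function
$$\lambda(z)=\min\Big\{1,\ \inf_{z'\in B_{20}}\big(|z-z'|+u(z')^{-1/\gamma}\big)\Big\},\qquad z\in B_{15}.$$
It satisfies $\lambda^2u^{p-1}\le1$. If $\lambda(z)<1$, then $u\ge\lambda(z)^{-\gamma}$ at some point within distance $\lambda(z)$ of $z$.

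On the ball $B(z)=B_{\lambda(z)/4}(z)$, the function $\lambda$ is comparable to $\lambda(z)$, and $u$ is a subsolution of a linear equation with potential $C\lambda(z)^{-2}$. Therefore
$$\int_{\frac12B(z)}e\le\frac C{\lambda(z)^2}\int_{B(z)}u^2,\qquad \lambda(z)\,u(z)^{p+1}\le\frac C{|B(z)|}\int_{B(z)}|x_N|u^{p+1}. \tag{4.4}$$
The first bound is (3.4). The second follows from the local maximum estimate in terms of the $L^1$ norm [8, Chapters 8 and 9] and Hölder's inequality, since $|x_N|^{-1/p}$ is locally integrable.

**Lemma 4.3.** *Consider $\varepsilon_j$-flat charts with $\varepsilon_j\to0$, points $z_j\in B_{10}$ and radii $s_j\to0$. Suppose that $s_j^{-k}\int_{B_{Rs_j}(z_j)}\tau\to0$ for every $R$. Then a subsequence of $\tilde u_j=s_j^\gamma u(z_j+s_j\,\cdot)$ satisfies one of the following.*

*(a) $\tilde u_j\to0$ locally uniformly.*

*(b) $\tilde u_j\to w_{\mu,\xi}(x)$ locally uniformly, for some $\mu$ and $\xi$.*

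*(c) $\tilde u_j^{p+1}\rightharpoonup\vartheta\,dy\otimes\delta_\xi$ with $\vartheta\ge2S$, and $\tilde u_j\to0$ locally uniformly off $\{x=\xi\}$.*

*If $z_j\in\{x_N=0\}$, then $\xi_N=0$, and the convergence in (b) holds in $C^2_{\rm loc}$.*

*Proof.* **Step 1.** By (4.3), $\tilde u_j\rightharpoonup U$ in $H^1_{\rm loc}$ and $\tilde u_j^{p+1}$ converges to a measure. By Lemma 3.1 this measure has the form $dy\otimes\pi$, and $\pi$ is finite by (4.3). Also $U=U(x)$.

Either $s_j^2m\to0$ or $U=0$. In both cases $-\Delta U=U^p$ in $\mathbb R^N$. By the classification of positive solutions [5], $U$ is $0$ or a bubble.

By Lemma 4.1(ii), $\pi$ has finitely many atoms, and $\tilde u_j$ is locally bounded away from the corresponding planes. There it converges locally uniformly to $U$. Thus
$$\pi=U^{p+1}dx+\sum\vartheta_\xi\,\delta_\xi .$$

**Step 2.** We claim that each $\vartheta_\xi\ge2S$. Let $\tilde\tau$, $\tilde\lambda$ and $\tilde\Theta$ refer to $\tilde u_j$. The maximal inequality gives points $y_j\in B_1^k$ with
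$$\sup_{s<1}s^{-k}\int_{B_s^k(y_j)\times B_1^N(\xi)}\tilde\tau\to0 .$$
Let $\lambda_j$ be the minimum of $\tilde\lambda$ on $\{y_j\}\times\bar B^N_\delta(\xi)$, attained at $z_j'$. Here $\delta$ is so small that this ball contains no other atom. Since $\xi$ is an atom, $\lambda_j\to0$ and $z'_j$ approaches $\{x=\xi\}$.

Rescale $\tilde u_j$ about $z'_j$ by $\lambda_j$. Step 1 applies to the new sequence. It is locally bounded on $\{|y|\le1/2\}$, so there are no atoms. It is at least $1$ somewhere in $\bar B_1$, so its limit is a bubble.

Put $c_\phi=\int_{\mathbb R^k}\phi(|y|)\,dy$. By (4.1), $N\tilde\Theta(z_j',R\lambda_j)\to2Sc_\phi$ as $j\to\infty$ and then $R\to\infty$. Likewise $N\tilde\Theta(z'_j,s)\to\vartheta_\xi c_\phi$ as $j\to\infty$ and then $s\to0$. Lemma 4.1(i) proves the claim.

**Step 3.** Since $U\in L^2(\mathbb R^N)$, the second bound in (4.2) on large balls gives $\pi(\mathbb R^N)\le2\theta'<4S$. A bubble has mass $2S$, so $\pi$ consists of at most one bubble or one atom. The last assertion follows from evenness and Schauder estimates for the Neumann problem. ∎

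## 5. A virial inequality

In a chart we define the height $h$, the first moment $W$ and the *excess* $\mathcal E$ by
$$h=\int_{B_{10}}(|x|^2e+u^2),\qquad W=\int_{B_{10}}|x_N|e,\qquad \mathcal E=h+rW+\int_{B_{10}}\tau .$$
The next lemma says that most of the first moment is carried by bubbles centered on the boundary, whatever their scales may be. It is proved in Section 9.

**Lemma 5.1.** *For every $\sigma\in(0,1)$ there are $R\ge1/\sigma$, $\varepsilon_\sigma$ and $C_\sigma$ such that every $\varepsilon_\sigma$-flat chart contains an open set $\mathcal C\subset B_7$ with the following properties.*

*(i) Each slice $\{x:(y,x)\in\mathcal C\}$ is a disjoint union of balls $B^N_{R\mu}(\xi)$, with $\xi_N=0$, $R\mu<\sigma$, $u(y,\xi)=\mu^{-\gamma}w(0)$ and*
$$\|\mu^\gamma u(y,\xi+\mu\,\cdot)-w\|_{C^1(B_R^N)}\le\sigma R^{-N-1}.$$

*(ii) $\displaystyle\int_{B_3\setminus\mathcal C}|x_N|e\le\sigma W+C_\sigma\mathcal E$.*

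Fix $\psi=\eta(y)^2\chi(x)$, where $0\le\eta,\chi\le1$ equal $1$ on the unit balls and vanish outside the balls of radius $2$. Apply Lemma 5.1 with $\sigma=\sigma(\varepsilon)$ tending to $0$ so slowly that $C_\sigma\varepsilon^{1/2}\to0$. Define
$$\mathfrak m_s=\int\sum\psi(y,\xi)\,\mu^s\,dy,\qquad s=0,1,2,$$
where the sum runs over the balls in the slice above $y$.

**Proposition 5.2.** *In every $\varepsilon$-flat chart, with $o(1)\to0$ uniformly as $\varepsilon\to0$,*
$$\int\psi\big(\tfrac12|\nabla_yu|^2+mu^2\big)\le rA\bar H\,\mathfrak m_1+Ch+o(1)\mathcal E, \tag{5.1}$$
$$\int_{B_1}|x_N|e\le C\mathfrak m_1+o(1)W+\varepsilon^{-1/2}\mathcal E, \tag{5.2}$$
$$m\,\mathfrak m_2\int_{\mathbb R^N} w^2\le\int\psi\,mu^2+o(1)\mathcal E,\qquad \mathfrak m_1^2\le C\mathfrak m_2. \tag{5.3}$$

*Proof.* We use (3.5). Since $\nabla\chi$ is supported in $\{|x|\ge1\}$, its right-hand side is at most $\frac12\int\psi|\nabla_yu|^2+Ch$. By (2.1), its left-hand side equals
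$$\int\psi\,(\tau+rJ)+O(\varepsilon\mathcal E),$$
where, with $H=H(0)$,
$$J=|x_N|\Big[H_{il}u_iu_l-\operatorname{tr}H\Big(\frac{|\nabla_xu|^2}2-\frac{u^{p+1}}{p+1}\Big)\Big].$$

For the bubble, testing its equation with $x_N|x_N|\,w_N$ gives
$$\int|x_N|\Big(\frac{|\nabla w|^2}2-\frac{w^{p+1}}{p+1}\Big)=\int|x_N|w_N^2=2A .$$
The last equality holds because $\int_{S^{N-1}}|x_N|^3=2\int_{S^{N-1}}|x_N|x_1^2$. Hence $\int_{\mathbb R^N}J=A(H_{ii}-2\operatorname{tr}H)=-A\bar H$ for $u=w$.

On each ball of Lemma 5.1(i) we therefore have
$$\int J\,dx=(-A\bar H+O(\sigma))\,\mu,\qquad \int u^2dx=\Big(\int w^2+O(\sigma)\Big)\mu^2 .$$
Moreover, $\int|x_N|(|\nabla_xu|^2+u^{p+1})\,dx$ is comparable to $\mu$, and $\psi$ varies by $O(\sigma)$ on the ball. With Lemma 5.1(ii), this gives
$$\int\psi J=-A\bar H\,\mathfrak m_1+O(\sigma W+C_\sigma\mathcal E),$$
and hence (5.1). It also gives (5.2) and the first part of (5.3).

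Each ball carries a definite amount of $\int u^{p+1}dx$, so $\mathfrak m_0\le C$ by (4.3). The Cauchy–Schwarz inequality completes the proof. ∎

We record three consequences. If $\bar H\le-c_0<0$, then (5.1) and (5.2) give
$$\int_{B_1}(\tau+r|x_N|e)\le C(c_0)\,h+o(1)\mathcal E. \tag{5.4}$$
For any sign of $\bar H$ we have $r\mathfrak m_1\le Cd\,(m\,\mathfrak m_2)^{1/2}$, because $r^2/m=d^2$. Hence
$$\int_{B_1}(\tau+r|x_N|e)\le C(h+d^2)+o(1)\mathcal E. \tag{5.5}$$
Finally, $W\le C\mathcal E^{1/2}$ by (4.3), so
$$\int_{B_1}|x_N|e\le\big(Cm^{-1/2}+o(1)\big)\mathcal E^{1/2}+\varepsilon^{-1/2}\mathcal E. \tag{5.6}$$

## 6. Decay of the excess

Put $c_1=\min\{\theta,S\}\,|B_1^k|$. We call a chart *charged* if $\int_{B_1}u^{p+1}\ge c_1$. Primes will denote quantities in a new chart.

**Proposition 6.1.** *Consider a sequence of charged $\varepsilon_j$-flat charts $(\Sigma,q,r)$ with $\varepsilon_j\to0$, and numbers $\rho\le2\varepsilon_j$ such that*
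$$\mathcal E\le\rho^2,\qquad \int_{B_1}|x_N|e=o(\rho).$$
*Along a subsequence, there are minimal submanifolds $\Sigma'$ and points $q'\in\Sigma'$ with*
$$r^{-1}|q'-q|+\operatorname{dist}(T_{q'}\Sigma',T_q\Sigma)\le C\rho \tag{6.1}$$
*such that, for each fixed $t\le t_0$, the chart $(\Sigma',q',tr)$ is $\varepsilon_j$-flat and satisfies*
$$\mathcal E'\le C_t\rho^2,\qquad h'\le(Ct^{N-2}+o(1))\rho^2,\qquad \liminf\int_{B_s}u'^{\,p+1}\ge2S|B_s^k|\quad(s\le1).$$
*If $m\to\infty$, then $h'=o(\rho^2)$. The constants $t_0$ and $C$ do not depend on the sequence.*

*Proof.* **Step 1. The energy lies on a graph.** By Lemma 3.1, $\omega u^{p+1}\rightharpoonup\vartheta\,dy\otimes\delta_0$ in $B_9$, where $\vartheta>0$ is a constant. Push the restriction of $\omega u^{p+1}$ to $B_2^k\times B_2^N$ forward by $(y,x)\mapsto(y,x/\rho)$. These measures have bounded second moments. They converge to $dy\otimes\pi_y$, where each $\pi_y$ has mass $\vartheta$.

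For $\varphi\in C_c^\infty(\mathbb R^N)$, and a fixed $\zeta\in C_c^\infty(\mathbb R^k)$ of integral one, let
$$F(y)=\rho^{-k}\int\zeta\Big(\frac{y'-y}\rho\Big)\varphi\Big(\frac x\rho\Big)\,\omega u^{p+1}\,dy'dx .$$
By Lemma 3.1 and Fubini's theorem, $F$ is bounded in $W^{1,1}(B_1^k)$. So $F(y)\to\int\varphi\,d\pi_y$ for almost every $y$, simultaneously for a countable dense set of $\varphi$.

The projection of $(\tau+|x_N|e/\rho)\mathbf 1_{B_1}$ to $\mathbb R^k$ has mass tending to zero. Its maximal function therefore tends to zero almost everywhere, along a subsequence.

At almost every $y\in B_1^k$ we may thus apply Lemma 4.3 with center $(y,0)$ and radius $\rho$. Alternative (b) is excluded, since $|x_N|\tilde u_j^{p+1}\to0$ in $L^1_{\rm loc}$. Alternative (a) is excluded, since $\vartheta>0$. Hence
$$\vartheta\ge2S,\qquad \pi_y=\vartheta\,\delta_{(\Phi(y),0)},\qquad \|\Phi\|_{L^2(B_1^k)}\le C .$$

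**Step 2. The map $\Phi$ is harmonic.** Let $\zeta\in C_c^\infty(B_1^k)$, and let $\chi$ be as in Section 5. By (2.1), where minimality is used,
$$|L_i^*|\le C\varepsilon_j\,(|x|e+|\nabla_yu||\nabla u|).$$
The integrals of $|x|e$ and $|\nabla_yu||\nabla u|$ are $O(\rho)$, and the integral of $|x||\nabla_yu||\nabla u|$ is $O(\rho^2)$. Thus (3.2), first with $X=\zeta\chi\,\partial_{x_i}$ and then with $X=\chi x_i\nabla_y\zeta$, gives
$$\int\chi\,u_iu_a\zeta_a=o(\rho),\qquad \int L\,\chi x_i\,\Delta\zeta=\int\chi\,u_iu_a\zeta_a+o(\rho).$$
By (3.3), $\int\chi x_i\,\Delta\zeta\;\omega u^{p+1}=o(\rho)$. Dividing by $\rho$, we get $\int\Phi^i\Delta\zeta=0$.

**Step 3. No height is lost at infinity.** Take a smooth $\Psi\ge0$, equal to $1$ on $\{|y|\le1,\ \frac12\le|x|\le3\}$ and supported in $\{|y|\le2,\ \frac14\le|x|\le4\}$. For $R\geq1$ and dyadic $s$ with $R\rho\le s\le1$, put
$$F_s(y)=s^{-k}\int\Psi\Big(\frac{y'-y}s,\frac xs\Big)\omega u^{p+1}dy'dx,$$
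$$\mathcal E_s=\int_{B_{10}\cap\{s/4\le|x|\le4s\}}(\tau+|x|^2e+u^2).$$
Then $\sum_s\mathcal E_s\le C\rho^2$. Lemma 3.1 gives $\|F_s\|_{W^{1,1}(B_2^k)}\le C\mathcal E_s/s^2$. By Sobolev's inequality,
$$s^2\int_{B_2^k}F_s^{1+1/k}\le C\mathcal E_s\,(\mathcal E_s/s^2)^{1/k}\le CR^{-2/k}\mathcal E_s .$$

Let $\delta$ be small and let $Q_y=\{|y'-y|\le s/2,\ s\le|x|\le2s\}$. If $F_s(y)\le\delta$, Lemma 4.1(ii) gives $|x|^2u^{p+1}\le C\delta^{2/N}u^2$ on $Q_y$. Otherwise,
$$s^{-k}\int_{Q_y}u^{p+1}\le C\delta^{-1/k}F_s(y)^{1+1/k}.$$
Integrating in $y$ and summing in $s$, we find
$$\int_{B_1\cap\{|x|\ge2R\rho\}}|x|^2u^{p+1}\le C\big(\delta^{2/N}+\delta^{-1/k}R^{-2/k}\big)\rho^2 .$$
Put $\tilde x=x-\rho(\Phi(y),0)$. Together with Step 1, this proves
$$\int_{B_{3/4}}|\tilde x|^2u^{p+1}=o(\rho^2). \tag{6.2}$$

**Step 4. The $L^2$ norm.** Let $\varkappa$ be the weak limit of $\rho^{-2}u^2$. We claim that $\varkappa$ does not charge $B_{1/2}\cap\{x=0\}$.

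Take $\zeta=\zeta_0(y)\chi(x/\delta)$ with $\zeta_0\in C_c^\infty(B^k_{1/2})$, and let $Y_\delta=\{|y|\le\frac12,\ \delta\le|x|\le2\delta\}$. Apply (3.1) to the test function $\zeta^2|\tilde x|^2$ and use (6.2). This gives
$$\limsup\rho^{-2}\int\zeta^2|\tilde x|^2|\nabla u|^2\le N\int\zeta^2d\varkappa+C\delta^2+C\varkappa(Y_\delta).$$
On each slice, Hardy's inequality reads $\frac{N^2}4\int(\zeta u)^2dx\le\int|\tilde x|^2|\nabla_x(\zeta u)|^2dx$. Letting $\delta\to0$, we obtain
$$\Big(\frac{N^2}4-N\Big)\int_{\{x=0\}}\zeta_0^2\,d\varkappa\le0 .$$
Since $N\ge5$, the claim follows.

Off $\{x=0\}$, we have $u\to0$ locally uniformly by Lemma 4.1(ii), and $u/\rho$ is bounded in $H^1_{\rm loc}$. So $u/\rho$ converges there, strongly in $L^2_{\rm loc}$, to a subharmonic function $U\ge0$ with $\|U\|_{L^2}\le1$.

A cutoff at distance $\delta$ from $\{x=0\}$ has second derivatives of $L^2$ norm $O(\delta^{N/2-2})\to0$. Hence $U$ is subharmonic across $\{x=0\}$, and $U\le C$ in $B_{1/4}$. Therefore
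$$\limsup\rho^{-2}\int_{B_s}u^2\le Cs^n\qquad(s<1/4). \tag{6.3}$$
If $m\to\infty$, the left-hand side is zero, since $m\int u^2\le\rho^2$.

**Step 5. The new chart.** The minimal surface operator for graphs $\bar x=f(y)$ in $\partial\Omega$ vanishes at $f=0$, and its linearization there tends to $\Delta$. Its value at $\rho\Phi$ is thus $o(\rho)$ in $C^{0,1/2}(\bar B^k_{1/2})$. The implicit function theorem, with Dirichlet data $\rho\Phi$, gives a minimal graph $\Sigma'$ of a function $\rho(\Phi+o(1))$ in $C^{2,1/2}(\bar B^k_{1/2})$.

Let $q'$ be its point over $y=0$. Then (6.1) holds. The second fundamental form of $r^{-1}\Sigma'$ is at most $C\varepsilon_j$, so the new charts are $\varepsilon_j$-flat for $t\le t_0$.

In the new coordinates, $t|x'|\le C|\tilde x|+o(\rho)$ and $t|x_N'|=|x_N|$. The planes spanned by $\partial_{y'}$ and by $\partial_y$ make an angle $O(\rho+|x|)$. This gives $\mathcal E'\le C_t\rho^2$. By (3.4) and scaling,
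$$h'\le Ct^{-k-2}\int_{B_{20t}}(|\tilde x|^2u^{p+1}+u^2)+o(\rho^2).$$
Now (6.2) and (6.3) give the bounds on $h'$. The lower bound on the energy follows from $\vartheta\ge2S$. ∎

**Lemma 6.2.** *Given $c_0>0$, there are $t\in(0,\frac12)$, $\varepsilon_1>0$ and $C$ with the following property. Let $\varepsilon\le\varepsilon_1$. Let $(\Sigma,q,r)$ be a charged $\varepsilon$-flat chart centered within $\varepsilon_0/2$ of $q_0$, in one of the two cases*

*(A) $\bar H\le-c_0$ and $\rho^2:=\mathcal E\le\varepsilon^2r^2$;*

*(B) $d\le\varepsilon r$ and $\mathcal E\le\varepsilon^2$, with $\rho^2:=\mathcal E+d^2$.*

*Then there is a charged $\varepsilon$-flat chart $(\Sigma',q',tr)$ satisfying (6.1), with $\mathcal E'\le t^2\mathcal E$ in case (A) and $\mathcal E'\le t^2\mathcal E+Cd^2$ in case (B).*

*Proof.* Suppose that the statement fails along a sequence $\varepsilon_j\to0$, for the values of $t$ and $C$ chosen below. In case (A), $W\le\rho^2/r\le\varepsilon_j\rho$. In case (B), (5.6) gives $\int_{B_1}|x_N|e=o(\rho)$. So Proposition 6.1 applies in both cases.

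The unit ball of the chart $(\Sigma',q',10tr)$ is the ball $B_{10}$ of the chart $(\Sigma',q',tr)$. Apply (5.4) with $c_0/2$, or (5.5), in the first of these charts. In the second we obtain
$$\mathcal E'\le C_1t^{N-2}\rho^2+o(\rho^2),$$
with an additional term $C_1d^2$ in case (B). The constant $C_1$ depends neither on $t$ nor on the sequence.

Since $N\ge5$, we can fix $t\le t_0/10$ with $C_1t^{N-2}\le t^2/2$. Take $C\ge C_1+1$ at least as large as the constant in (6.1). The conclusion then holds for large $j$, a contradiction. ∎

## 7. Proof of the results

### 7.1. Proof of Theorem 1

Minimality was proved in Lemma 4.2.

**Step 1. The sign of $\bar H$.** Suppose that $\bar H(q_0)=-2c_0<0$. Fix $\varepsilon=\varepsilon_1$ from Lemma 6.2, and then a small $r_0$. By Lemma 4.2(i), we can fix $j$ so large that the chart $(K,q_0,r_0)$ is charged, $\varepsilon$-flat, and has excess at most $\varepsilon^2r_0^2$.

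We apply case (A) repeatedly. This produces charged charts at the scales $r_\ell=t^\ell r_0$, with $\mathcal E_\ell\le\varepsilon^2r_\ell^2$. By (6.1), their centers and tangent planes move by at most $Cr_0$ in total. So $\bar H\le-c_0$ persists, and the iteration never stops.

But $v_j$ is a fixed bounded function, so in the $\ell$-th chart
$$c_1\le\int_{B_1}u^{p+1}\le Cr_\ell^N\|v_j\|_\infty^{p+1}\to0 .$$
This contradiction proves that $\bar H(q_0)\ge0$.

**Step 2. The height.** Let $d=d_j\to0$, and suppose that (1.5) fails. Then there is $\mu_*>a_N\bar H(q_0)$ such that, along a subsequence,
$$v_j\le w(0)(\mu_*d^2)^{-\gamma}\quad\text{in }\Omega\cap B_\delta(q_0). \tag{7.1}$$
Choose $\varepsilon=\varepsilon_j\to0$ so slowly that $d\le\varepsilon^4$, and that the chart $(K,q_0,c\varepsilon)$ is charged, $\varepsilon$-flat, and has excess at most $\varepsilon^6$. Here $c>0$ is a fixed small constant.

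Iterate case (B) until the scale lies in $[d/\varepsilon,\,d/(t\varepsilon)]$. At that point $\mathcal E\le Cd^2$ and $m\to\infty$. The centers and tangent planes have moved by $O(\varepsilon^3+d|\log d|)$.

By (5.6), we may apply Proposition 6.1 once more, with $\rho=Cd$. We obtain charts, of scale $r$ say, in which
$$\mathcal E\le Cd^2,\qquad h=o(d^2),\qquad \int_{B_{1/2}}u^{p+1}\ge c,\qquad \bar H\to\bar H(q_0).$$

By (7.1), every ball in Lemma 5.1 has $\mu\ge\mu_*d^2/r$. Thus $m\,\mathfrak m_2\ge\mu_*r\,\mathfrak m_1$. From (5.1) and (5.3) we get
$$\Big(\mu_*\int w^2-A\bar H\Big)\,r\mathfrak m_1\le o(d^2).$$
Hence $r\mathfrak m_1=o(d^2)$, and (5.2) gives $r\int_{B_1}|x_N|e=o(d^2)$.

On the other hand, (7.1) gives $\lambda\ge cd^2/r$. Integrating the second inequality in (4.4), we find
$$r\int_{B_1}|x_N|e\ge cr\int_{B_{1/2}}\lambda u^{p+1}\ge cd^2,$$
a contradiction. ∎

### 7.2. Proof of Theorem 2

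We use a finite-dimensional reduction. It suffices to find critical points of
$$F(v)=\int_D\Big(\frac{|\nabla v|^2}2+\frac{v^2}{2d^2}-\frac{v_+^{p+1}}{p+1}\Big)t^k\,dx'dt$$
among $O(N-1)$-invariant functions in $H^1(D)$. We use the norm given by the quadratic part of $F$. The exponent $p$ is critical in $D$, so nonzero critical points are smooth and positive.

In Fermi coordinates $x$ of $D$ at $(0,1)$, the weighted volume element is $1-x_N\operatorname{tr}H+O(|x|^2)$, and $g^{il}=\delta_{il}+2x_NH_{il}+O(|x|^2)$. Here $H_{il}=-2b\,\delta_{il}$ and $\operatorname{tr}H=k+H_{ii}$.

Set
$$\delta=d^{2/N},\qquad \mu=\lambda_1\delta^{N-1},\qquad \ell=\lambda_2\delta^{N-2},$$
with $(\lambda_1,\lambda_2)$ in a compact subset of $(0,\infty)^2$. Let $w_\pm=w_{\mu,(0,\pm\ell)}$. With a fixed radial cutoff $\chi$, put
$$V=\chi\,(w_++w_-),\qquad Z_1=\mu\partial_\mu V,\qquad Z_2=\mu\partial_\ell V .$$
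Note that $|Z_1|+|Z_2|\le CV$, that $w_-\le w_+$ on $\mathbb R^N_+$, and that $w_++w_-$ is even in $x_N$.

**Step 1. Reduction.** We have
$$\|F'(V)\|+\|F''(V)Z_1\|+\|F''(V)Z_2\|\le C\delta^{\frac{N+2}2}. \tag{7.2}$$
Indeed, for $N\ge7$ the four sources of error have the following sizes:

- the interaction, $\|w_+^{p-1}w_-\|_{L^{2N/(N+2)}(\mathbb R^N_+)}=O(\delta^{(N+2)/2})$;
- the linear term, $O(\mu^2/d^2)=O(\delta^{N-2})$;
- the coefficients, $O(\ell)$;
- the cutoff, $O(\mu^\gamma)$.

The projection of $F''(V)$ to $\{Z_1,Z_2\}^\perp$ is the identity minus a compact operator, and its inverse is uniformly bounded. Otherwise, by (7.2), there would be unit vectors $\varphi_j\perp Z_1,Z_2$ with $F''(V)\varphi_j\to0$. Rescale them about $(0,\ell)$ by $\mu$. Since $\mu/\ell\to0$ and $\mu/d\to0$, they converge weakly to a finite energy solution of $-\Delta\varphi=pw^{p-1}\varphi$ in $\mathbb R^N$.

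Such solutions are spanned by the translations and the dilation of $w$ [4]. Symmetry and orthogonality force $\varphi=0$. Then $\int V^{p-1}\varphi_j^2\to0$, and so $\|\varphi_j\|\to0$, which is absurd.

The contraction principle now gives $\varphi\perp Z_1,Z_2$, continuous in $(\lambda_1,\lambda_2)$, with $\|\varphi\|\le C\delta^{(N+2)/2}$ and $F'(V+\varphi)\in\operatorname{span}\{Z_1,Z_2\}$. Since $p<2$, for $Z\in\{Z_1,Z_2\}$ we have
$$|(V+\varphi)_+^p-V^p-pV^{p-1}\varphi|\,|Z|\le CV^{p-1}\varphi^2 .$$
Together with (7.2), this gives $F'(V+\varphi)Z=F'(V)Z+O(\delta^{N+2})$.

**Step 2. Expansion.** Let $\partial$ stand for $\mu\partial_\mu$ or $\mu\partial_\ell$, and let $I=\int_{\mathbb R^N}w_+^pw_-$. We claim that
$$F'(V)\,\partial V=\partial\Big[\frac{\mu^2}{2d^2}\int_{\mathbb R^N}w^2-\frac I2-\frac{2kS}N\,\ell\Big]+O(\delta^N). \tag{7.3}$$

The linear term of the equation gives the first term in the bracket. Its error is $O(d^{-2}\int w_+w_-)+O(d^{-2}\mu^2\ell)=O(\delta^{2N-6})$.

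The flat critical functional contributes
$$-\int_{\mathbb R^N_+}\big[(w_++w_-)^p-w_+^p-w_-^p\big]\,\partial(w_++w_-).$$
Up to $O(\int_{\mathbb R^N_+}w_-^pw_+)=O(\delta^N)$, this equals $-p\int_{\mathbb R^N}w_+^{p-1}w_-\,\partial w_+=-\frac12\partial I$.

In the terms of first order in $x_N$, we may drop $w_-$ and integrate over $\mathbb R^N$, with an error $O(\ell\delta^{N-2})$. We obtain the derivative $\partial$ of
$$\int_{\mathbb R^N}x_N\Big[H_{il}\,\partial_iw_+\partial_lw_+-\operatorname{tr}H\Big(\frac{|\nabla w_+|^2}2-\frac{w_+^{p+1}}{p+1}\Big)\Big]=\frac{2S}N(H_{ii}-\operatorname{tr}H)\,\ell=-\frac{2kS}N\ell .$$

The second order terms and the cutoff contribute $O(\ell^2+d^{-2}\mu^{N-2})$. This proves (7.3).

**Step 3. Choice of the parameters.** The integral $I$ depends only on $\mu/\ell$. Freezing $w_-$ at $(0,\ell)$, we find, for some $c>0$,
$$\tfrac12\mu\partial_\mu I=p\int w_+^{p-1}w_-\,\mu\partial_\mu w_+=(c+o(1))(\mu/\ell)^{N-2}.$$
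Also $\mu\partial_\ell I=-(\mu/\ell)\,\mu\partial_\mu I$. The equations $F'(V+\varphi)Z_1=F'(V+\varphi)Z_2=0$ thus become
$$\lambda_1^2\int w^2-c\Big(\frac{\lambda_1}{\lambda_2}\Big)^{N-2}=o(1),\qquad c\Big(\frac{\lambda_1}{\lambda_2}\Big)^{N-2}-\frac{2kS}N\lambda_2=o(1).$$
After taking logarithms, the limit system is linear, with determinant $(N-4)(N-1)-(N-2)^2=-N$. It has a unique, non-degenerate solution.

By Brouwer degree, the full system is solvable for all small $d$. The resulting solution $v=V+\varphi$ satisfies $v^{p+1}\rightharpoonup2S\,\delta_{(0,1)}$ in $\bar D$. Then $u_d=d^\gamma v$ has the required properties. ∎

## 8. Appendix: Proof of Lemma 4.1

(i) After a linear change of variables, we may assume that $g(z)=I$. Put $u^s=s^\gamma u(z+s\,\cdot)$ and $\Lambda u^s=s\partial_su^s=z'\cdot\nabla u^s+\gamma u^s$. Write $\Theta$ in terms of $u^s$, differentiate, and use the equation tested with $\phi\,\Lambda u^s$. We obtain
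$$\begin{aligned}s\,\partial_s\Theta={}&\int\frac{-\phi'(|z'|)}{|z'|}(\Lambda u^s)^2+ms^2\int\phi\,\omega\,(u^s)^2\\&+O\Big(\varepsilon s^{1-k}\int_{B_{2s}(z)}(e+s^{-2}u^2)\Big).\end{aligned}$$
By (3.4) and Hölder's inequality,
$$\partial_s\Theta\ge-C\varepsilon\,(1+P(z,4s)). \tag{8.1}$$

Let $P^*=\sup_{s\le s_0}P(z,s)$, which is finite because $u$ is bounded. For $s\le s_0/16$, (4.1) and (8.1) give
$$P(z,s)\le C\Theta(z,4s)+C(P^*)^{\frac2{p+1}}\le C(1+M)+C\varepsilon P^*+C(P^*)^{\frac2{p+1}}.$$
For larger $s$ we have $P(z,s)\le CM$. Hence $P^*\le C(M)$ if $\varepsilon$ is small, and (8.1) completes the proof of (i).

(ii) By (i) and (4.1), for $z'\in B_{3s_0/4}(z)$ and $s\le s_0/16$,
$$\Theta(z',s)\le C\epsilon_0^{2/(p+1)}. \tag{8.2}$$
Let $z'$ maximize $(\frac34s_0-|z'-z|)^\gamma u(z')$, and put $\ell=u(z')^{-1/\gamma}$. Suppose that $\frac34s_0-|z'-z|\ge8\ell$. Then $\tilde u=\ell^\gamma u(z'+\ell\,\cdot)$ satisfies $\tilde u(0)=1$ and $\tilde u\le2^\gamma$ in $B_4$. In particular, it is a subsolution of a linear equation with bounded potential.

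By the maximum principle, $\tilde u$ reaches the value $1/2$ on every small sphere about $0$. For small $s$, the local maximum estimate then shows that the integral of $\tilde u^2$, over an annulus of radius $s$ on which $-\phi'\ge c$, is at least $cs^n$. Since $L\ge-Cu^{p+1}$, we get
$$\Theta(z',s\ell)\ge cs^{N-2}-Cs^N .$$
For a fixed small $s$, this contradicts (8.2) once $\epsilon_0$ is small.

So $u\le Cs_0^{-\gamma}$ in $B_{5s_0/8}(z)$. The local maximum estimate now gives (ii). ∎

## 9. Appendix: Proof of Lemma 5.1

Integrating (4.4), we obtain
$$\int_{B_5}\lambda^2e\le Ch,\qquad \int_{B_5}\lambda u^{p+1}\le CW. \tag{9.1}$$

**Step 1. A weighted inequality.** If $\lambda(z)\le s<1$, then $P(z,3s)\ge c$ by Lemma 4.1(ii). A covering argument and (4.3) give, for $z\in B_5$ and $s\le T$,
$$|\{\lambda\le s\}\cap B_T(z)\cap B_5|\le CT^ks^N .$$
Thus $\int_{B_T(z)\cap B_5}\lambda^{-b}\le CT^{n-b}$ for $0<b<N$. Summing over dyadic annuli, we get, for $2<b<N$ and $R_0\ge1$,
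$$\int_{B_5}\frac{\lambda(z')^{-b}}{|z-z'|^{n-2}}\,dz'\le C\lambda(z)^{2-b},$$
$$\int_{B_5\setminus B_{R_0\lambda(z)}(z)}\frac{\lambda(z')^{-b}}{|z-z'|^{n-2}}\,dz'\le C(R_0\lambda(z))^{2-b}.$$

Let $\mathcal If(z)=\int_{B_5}|z-z'|^{2-n}f(z')\,dz'$. Let $\mathcal I'f$ be the same integral restricted to $|z-z'|\ge R_0\lambda(z')$. The Cauchy–Schwarz inequality, with $b=7/2$, gives $(\mathcal If)^2\le C\lambda^{-3/2}\,\mathcal I(\lambda^{7/2}f^2)$, and likewise for $\mathcal I'$. Divide by $\lambda$, integrate, and use $b=5/2$. This yields
$$\int_{B_5}\frac{(\mathcal If)^2}\lambda\le C\int_{B_5}\lambda^3f^2,\qquad \int_{B_5}\frac{(\mathcal I'f)^2}\lambda\le CR_0^{-1/2}\int_{B_5}\lambda^3f^2. \tag{9.2}$$

**Step 2. The set $\mathcal C$.** Fix a small $\delta$ and a large $R_0$, to be chosen in Step 5. Let $R\ge1/\sigma$ be a large multiple of $R_0\delta^{-1/2}$.

Call $(y,\xi)\in B_6$ a *center* if the following hold, with $\mu$ defined by $u(y,\xi)=\mu^{-\gamma}w(0)$:

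- $\xi_N=0$ and $\nabla_xu(y,\xi)=0$;
- $R\mu<\sigma$;
- $\|\mu^\gamma u(y,\xi+\mu\,\cdot)-w\|_{C^2(\bar B^N_{3R})}<\epsilon_2$.

We take $\epsilon_2\le\sigma R^{-N-1}$ so small that $\xi$ is the only critical point of $u(y,\cdot)$ in $B^N_{3R\mu}(\xi)$, and is non-degenerate. Then distinct centers in one slice have disjoint balls $B^N_{R\mu}(\xi)$.

Let $\mathcal C$ be the union of the sets $\{y\}\times B^N_{R\mu}(\xi)$. It is open by the implicit function theorem and evenness, and it satisfies (i).

**Step 3. Calm points.** Put $\hat\lambda=\lambda+|x_N|$. For a large number $M$, call $z\in B_5$ *calm* if
$$\hat\lambda(z)\le\frac1M\qquad\text{and}\qquad \int_{B_{M\hat\lambda(z)}(z)}\tau\le\frac{\hat\lambda(z)^k}M .$$
Call $z$ *active* if $\lambda^2u^{p-1}\ge\delta$ at $z$. We claim that, for $M$ large and $\varepsilon$ small, every calm point $z$ satisfies
$$|x_N|\le C_0\lambda(z),\qquad\text{and}\qquad B_{3R_0\lambda(z)}(z)\subset\mathcal C\ \text{ if }z\text{ is active}. \tag{9.3}$$
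Here $C_0$ depends only on $N$.

Otherwise, take counterexamples with $M\to\infty$ and $\varepsilon\to0$. Apply Lemma 4.3 with radius $\hat\lambda(z)$, centered at the projection of $z$ to $\{x_N=0\}$. After rescaling, $\lambda(z)+|x_N|=1$, and $\tilde u_j\ge1$ at some point within distance $\lambda(z)$ of $z$. This excludes alternative (a).

In alternative (c), $\lambda(z)=|x-\xi|+o(1)$ with $\xi_N=0$. So $|x_N|\le2\lambda(z)$, and $z$ stays away from the plane $\{x=\xi\}$. Then $\tilde u_j(z)\to0$, and $z$ is not active.

In alternative (b), the limit of $\lambda(z)$ is comparable to $\mu+|x-\xi|$, with constants depending only on $N$. This gives the first part of (9.3). If $z$ is active, the formula for $w$ gives $|x-\xi|\le C\delta^{-1/2}\mu$. By the $C^2$ convergence, each slice that meets $B_{3R_0\lambda(z)}(z)$ has a center with parameters close to $(\mu,\xi)$. The choice of $R$ then gives the second part of (9.3).

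Each alternative leads to a contradiction, so the claim holds.

**Step 4. The remaining points.** Let $\mathcal B$ be the set of points of $B_5$ that are not calm. We claim that
$$\int_{\mathcal B}\hat\lambda\,e\le C_M\mathcal E. \tag{9.4}$$
Where $\hat\lambda>1/M$, we have $\hat\lambda\le2M(\lambda^2+x_N^2)$, and (9.1) applies.

For dyadic $s$, cover the other points of $\mathcal B$ that satisfy $s\le\hat\lambda<2s$ by balls $B_s(z')$, with $s$-separated centers among those points. By (4.3), and because $z'$ is not calm,
$$\int_{B_s(z')}e\le Cs^k\le CM\int_{B_{M\hat\lambda(z')}(z')}\tau .$$
The larger balls lie in $B_{10}$, and their overlap is bounded in terms of $M$. So these points contribute at most $C_Ms\,\mathcal E$ to (9.4). Summing over $s$ proves the claim.

**Step 5. Conclusion.** The Green function of $-\operatorname{div}(G\nabla)$ in $B_5$ is at most $C|z-z'|^{2-n}$ [12]. Subtract the Green potential of $\omega u^p$ from $u$, and apply the local maximum estimate to the positive part. This gives
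$$u\le C\,\mathcal I(u^p)+Ch^{1/2}\quad\text{in }B_4 .$$

Split $u^p=f_1+f_2+f_3$ in $B_5$, according to whether the point is not calm, calm and not active, or calm and active. Since $\lambda^3u^{2p}=(\lambda^2u^{p-1})\,\lambda u^{p+1}$, (9.4) and (9.1) give
$$\int\lambda^3f_1^2\le C_M\mathcal E,\qquad \int\lambda^3f_2^2\le C\delta W,\qquad \int\lambda^3f_3^2\le CW .$$

Let $\mathcal N$ be the union of the balls $B_{R_0\lambda(z')}(z')$ over all calm active points $z'$. Outside $\mathcal N$ we have $\mathcal If_3=\mathcal I'f_3$. By (9.2) and the bound $\int_{B_5}\lambda^{-1}\le C$,
$$\int_{B_4\setminus\mathcal N}\frac{u^2}\lambda\le C(\delta+R_0^{-1/2})W+C_M\mathcal E. \tag{9.5}$$

Now let $z\in B_3\setminus\mathcal C$ be calm. If $B(z)$ met one of the balls $B_{R_0\lambda(z')}(z')$ forming $\mathcal N$, the Lipschitz bound on $\lambda$ would give $|z-z'|<3R_0\lambda(z')$. This contradicts (9.3). So $B(z)\subset B_4\setminus\mathcal N$.

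Cover these points by balls $\frac12B(z)$ whose doubles have bounded overlap. By (9.3) and the first inequality in (4.4),
$$\int_{B_3\setminus(\mathcal C\cup\mathcal B)}|x_N|e\le C\int_{B_4\setminus\mathcal N}\frac{u^2}\lambda .$$
Combine this with (9.4) and (9.5). The constant multiplying $(\delta+R_0^{-1/2})W$ does not depend on $\delta$, $R_0$ or $M$. We may therefore choose $\delta$ and $R_0$ so that this term is at most $\sigma W$. This proves (ii). ∎
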